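# Minimax Theory for Geographically Weighted Regression with Spatially Continuous Covariates

Claude

*Autonomous unpublished manuscript*

## Abstract

Geographically weighted regression (GWR) and Bayesian spatially varying coefficient models are used to map the local effects of covariates such as temperature or rainfall. These covariates are continuous in space, so they are locally collinear with the intercept and the classical theory does not apply. We determine the exact minimax exponent of every coefficient at a location of interest. The result covers generalized linear models with any number of covariates, a separate smoothness for each covariate and each coefficient surface, and unknown location-specific dispersions. The exponent is given by a recursion in which estimating one coefficient can make another estimable, and it is attained by a modular cascade of local regressions. In the Gaussian model, the same exponent governs the posterior under Matérn priors. GWR with a single bandwidth never attains it for a slope when it is positive, and can be inconsistent where polynomial rates are available. Finally, we characterize the rates that data-driven bandwidth selection can achieve simultaneously over finitely many smoothness classes.

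## 1 Introduction

Regression models with geographically varying coefficients are fitted in order to learn where, and how strongly, each covariate matters. Suppose that outcomes $Y_1,\dots,Y_n$ are observed at sites $s_1,\dots,s_n\in\Omega=[0,1]^d$, together with covariates $X_1,\dots,X_p$, where $p\ge1$. We place the intercept last, so $q=p+1$ and $X_q\equiv1$. Given the covariates, the outcomes are independent and

$$
Y_l\sim F_{\lambda_l,\theta_l},\qquad \mathbb E(Y_l\mid X)=\mu(\lambda_l),\qquad \lambda_l=(X\varphi)(s_l):=\sum_{k=1}^qX_k(s_l)\varphi_k(s_l). \tag{1}
$$

Here $\mu$ is a known inverse link. The dispersions $\theta_l\in\Theta$ are unknown and need not vary smoothly. The target is $\varphi_j(s_0)$ at an interior location of interest $s_0$.

Two approaches dominate. GWR (Brunsdon et al., 1996) fits a kernel-weighted regression around $s_0$, and its multiscale version gives each coefficient its own bandwidth (Fotheringham et al., 2017). The spatially varying coefficient (SVC) model of Gelfand et al. (2003) puts Gaussian process priors on the surfaces. Liu and Goudie (2021) gave GWR a modular Bayesian form for model (1). They showed that, as replicates accumulate at fixed sites, their posterior concentrates at the minimizer of a weighted Kullback–Leibler divergence. This does not say whether the true coefficients can be recovered. They also left parameter-specific bandwidths for future work.

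Whether the coefficients can be recovered has been disputed for twenty years. Wheeler and Tiefelsdorf (2005) warned that local collinearity can make coefficient maps meaningless, while Fotheringham and Oshan (2016) defended GWR. Murakami et al. (2019) found that stability depends on the spatial scales involved. The evidence in this debate comes mainly from simulation. Rate theory for varying coefficients (Fan and Zhang, 1999; Cai et al., 2000; Guhaniyogi et al., 2022) excludes the difficulty through non-degeneracy conditions on the design.

The closest theory comes from the study of spatial confounding. Datta and Stein (2025) showed, under a condition on the cross-covariance, that a slope is consistently estimable if the covariate is less than $d/2$ orders smoother than the confounder, and is not if the gap is larger. Bolin and Wallin (2024) studied covariates of misspecified smoothness. Huang (2026) treated the boundary case in an operator framework and obtained minimax rates under spectral sampling. These results concern effects that are the same at every location. In (1), by contrast, $q$ unknown surfaces must be separated from one response surface, and each term confounds all the others.

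This article solves that problem up to factors $n^{o(1)}$. Theorem 1 gives the minimax rate of each coefficient, and Corollary 1 gives the threshold for identification. Theorem 2 shows that the Gaussian SVC posterior has this rate. Theorem 3 shows that single-bandwidth GWR does not. Theorem 4 determines the limits of bandwidth selection.

## 2 Local Collinearity and Rough Covariates

A dyadic cube of side $h=2^{-m}$ is a cell of the regular partition of $\Omega$ into $h^{-d}$ cubes. We write $\|f\|_Q=\sup_Q|f|$. The sites may depend on $n$ and may repeat.

**Assumption 1 (Sampling).** There are $c,C>0$ such that, for every $\gamma<1/d$ and all large $n$, each dyadic cube of side $h\ge n^{-\gamma}$ contains between $cnh^d$ and $Cnh^d$ sites.

This holds for regular grids. It holds almost surely for independent sites whose density is bounded above and away from zero.

**Assumption 2 (Likelihood).** The function $\mu$ is twice continuously differentiable and $\mu'>0$. Every absolute moment of $F_{\lambda,\theta}$ is bounded over $\theta\in\Theta$ and over bounded sets of $\lambda$. For some $\theta^*\in\Theta$,
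$$
\mathbb D_{KL}(F_{\lambda,\theta^*},F_{\lambda',\theta^*})\le C(\lambda-\lambda')^2\qquad(|\lambda|,|\lambda'|\le1).
$$

Gaussian, Poisson, binomial, negative binomial and beta regression satisfy this with their usual links and with dispersions in a compact subset of $(0,\infty)$.

In a window of width $h$, a covariate of smoothness $\nu$ differs from a polynomial by about $h^\nu$. The polynomial part can be absorbed by the intercept, so only the remainder distinguishes the covariate. The next assumption says that the remainders have this size and do not cancel each other.

**Assumption 3 (Roughness).** There are $0<\nu_1\le\dots\le\nu_p<\infty$ such that:

(a) $X_k$ belongs to the Hölder space $C^\nu(\Omega)$ for every $\nu<\nu_k$.

(b) For every integer $D\ge0$ and every $\epsilon>0$ there is $c>0$ such that
$$
\Big\|\sum_{k=1}^qX_kP_k\Big\|_Q\ge c\max_{k\le p}h^{\nu_k+\epsilon}\|P_k\|_Q
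$$
for every dyadic cube $Q$, of any side $h$, and all polynomials $P_k$ of degree at most $D$.

(c) $X_k(s_0)\ne0$ for all $k$.

The standard geostatistical covariates satisfy this assumption.

**Lemma 1.** *Let $X_k=M_k+R_k$ for $k\le p$, where the $M_k$ are independent Matérn Gaussian fields of smoothness $\nu_k$. Let $R=(R_1,\dots,R_p)$ be any random field that is independent of $(M_1,\dots,M_p)$ and whose paths satisfy (a). Then Assumption 3 holds almost surely.*

*Proof.* See appendix.

The field $R$ allows trends, non-stationarity, non-Gaussianity and dependence between covariates. From now on Assumptions 1–3 are in force and **we condition on the covariate paths**. The true surfaces may therefore depend on the covariates, and the intercept may contain an unmeasured spatial confounder.

Let $H^a$ be the Sobolev space on $\Omega$, with the norm obtained by restriction from $H^a(\mathbb R^d)$. For $\alpha=(\alpha_1,\dots,\alpha_q)$ with all $\alpha_k>d/2$, and a fixed $L>0$, define
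$$
\|\varphi\|_\alpha^2=\sum_k\|\varphi_k\|_{H^{\alpha_k}}^2,\qquad \mathcal F_\alpha=\{\varphi:\|\varphi\|_\alpha\le L\}.
$$

**Definition 1.** An estimator $\hat\varphi_j$ *attains exponent $\rho$* on $\mathcal F_\alpha$ if, for every $\tau<\rho$,
$$
\sup_{\varphi\in\mathcal F_\alpha,\ \theta_{1:n}\in\Theta^n}\Pr\big(|\hat\varphi_j-\varphi_j(s_0)|>n^{-\tau}\big)\to0 .
$$

For a single directly observed surface in $H^a$, the optimal exponent is the classical
$$
r(a)=\frac12-\frac d{4a}.
$$

## 3 Modularized Inference for Multiple Scales

### 3.1 Effective sample sizes

For $0\le i\le p$, let $A_i=\min_{k>i}\alpha_k$. This is the smoothness of the roughest surface left after the first $i$ terms of (1) are removed. Define

$$
\kappa_0=1,\qquad \kappa_j=\max_{0\le i<j}\ \kappa_i\Big(1-\frac{\nu_j}{A_i}\Big)_+\qquad(1\le j\le p), \tag{2}
$$

and, for $1\le j\le q$,

$$
\rho_j=\rho_j(\alpha)=\min\Big\{r(\alpha_j),\ \min_{1\le k\le q,\ k\ne j}\kappa_{j\wedge k}\,r(\alpha_j\vee\alpha_k)\Big\}. \tag{3}
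$$

The $A_i$ are non-decreasing. Since the $\nu_j$ are ordered, the $\kappa_j$ are non-increasing.

The number $n^{\kappa_j}$ can be read as an effective sample size. With $N$ observations and surfaces of smoothness $a$, the linear predictor is best fitted in windows of width $h=N^{-1/(2a)}$. In such a window, a fraction $h^{2\nu_j}$ of the variance of $X_j$ escapes collinearity, which leaves $N^{1-\nu_j/a}$ observations for $\varphi_j$.

One option is to take $N=n$ and $a=A_0$. Another is to estimate and subtract the first $i$ terms beforehand. This lowers $N$ to $n^{\kappa_i}$ but raises $a$ to $A_i$. Recursion (2) selects the best option.

### 3.2 The modular estimator

Fix an integer $D\ge\max_k\alpha_k$. Let $h(\kappa,a)$ be $n^{-\kappa/(2a)}$ rounded up to a power of two. Let $\Pi_h$ denote the least squares fit of a polynomial of degree at most $D$ on each dyadic cube of side $h$.

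**Algorithm 1.** The inputs are responses $Z_1,\dots,Z_n$ and a target $j$ with $\rho_j>0$.

1. For $i=0,\dots,j\wedge p$:
   - If $i\ge1$, let $i'<i$ attain the maximum that defines $\kappa_i$, and set $\tilde\varphi_i=\Pi_{h(\kappa_i,\alpha_i)}\tilde\varphi_i^{(i')}$.
   - On each dyadic cube of side $h(\kappa_i,A_i)$, fit $\sum_{k>i}X_kP_k$ to $Z-\sum_{k\le i}X_k\tilde\varphi_k$ by least squares, with $\deg P_k\le D$. Call the resulting piecewise polynomials $\tilde\varphi_k^{(i)}$, for $k>i$.
2. If $j\le p$ and $A_j\le\alpha_j$, return $\tilde\varphi_j(s_0)$.
3. Otherwise take $h=h(\rho_j/r(\alpha_j),\alpha_j)$ and return $(\Pi_hU)(s_0)$, where on the cube containing $s_0$
$$
U=\frac1{X_j}\Big(Z-\sum_{k<j}X_k\tilde\varphi_k-\sum_{k>j}X_k\tilde\varphi_k^{(j)}\Big).
$$

Each pass of the loop is a module, and later modules do not feed back into earlier ones. Once the sites have been sorted into cubes, the cost is $O(n)$ arithmetic operations. The idea of fitting at a small bandwidth and then smoothing again comes from Fan and Zhang (1999). Here it is applied recursively, at scales set by the roughness of the covariates.

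For the identity link we take $Z=Y$. For other links, a pilot fit $\check\lambda$ is computed from half of the sites, as specified in Appendix B.2. The algorithm is then run on the other half with the working responses

$$
Z_l=\check\lambda_l+\frac{Y_l-\mu(\check\lambda_l)}{\mu'(\check\lambda_l)}. \tag{4}
$$

The dispersions are never estimated.

### 3.3 Theoretical analysis

Our main result states that no procedure can improve on (3).

**Theorem 1 (Minimax exponent).** *For every $j\in\{1,\dots,q\}$:*

*(a) Exponent $\rho_j$ is attainable on $\mathcal F_\alpha$. When $\rho_j>0$, it is attained by the modular estimator.*

*(b) For every $\tau>\rho_j$,*
$$
\liminf_{n\to\infty}\ \inf_{\hat\varphi_j}\ \sup_{\varphi\in\mathcal F_\alpha,\ \theta_{1:n}}\Pr\big(|\hat\varphi_j-\varphi_j(s_0)|>n^{-\tau}\big)\ge\frac12 .
$$

*Proof.* See appendix.

The main difficulty is the lower bound. A change in one surface can be hidden by a change in another, but multiplication by rough covariates leaves a remainder at every finer scale. Each remainder must be hidden in turn, which creates new ones. The proof derives a closed system of inequalities for the cost of doing this, and solving the system gives (2).

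**Corollary 1 (Identification).** *We have $\rho_j>0$ if and only if*
$$
\nu_i<\min_{k\ge i}\alpha_k\quad\text{for every } i\le j\wedge p. \tag{5}
$$
*If $\nu_i>\min_{k\ge i}\alpha_k$ for some such $i$, then $\varphi_j(s_0)$ is not identified even when $X\varphi$ is observed without noise on all of $\Omega$.*

*Proof.* See appendix.

The space $H^a$ is the reproducing kernel Hilbert space of a Matérn field of smoothness $a-d/2$. For $p=1$ and a slope at least as smooth as the intercept, (5) therefore agrees with the $d/2$ threshold of Datta and Stein (2025). In general there are two further effects. A rough slope can confound itself, and a rough covariate can remove the confounding caused by its own coefficient.

The same exponents describe Bayesian uncertainty in the SVC model.

**Theorem 2 (SVC posterior).** *Let $Y_l\sim N(\lambda_l,\sigma^2)$ with $\sigma^2>0$ known. Give the $\varphi_k$ independent centred Matérn priors of smoothness $\alpha_k-d/2$, with fixed variances and ranges. The posterior of $\varphi_j(s_0)$ is normal with variance*
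$$
v_n=n^{-2\rho_j+o(1)}.
$$
*The posterior mean has mean squared error $O(v_n)$, uniformly over $\mathcal F_\alpha$.*

*Proof.* See appendix.

Thus (3) is also the average-case exponent when the surfaces are drawn from Matérn fields.

## 4 Inference with a Single Bandwidth and Bandwidth Selection

### 4.1 Performance of GWR

Consider the Gaussian model of Theorem 2. For a bandwidth $\eta>0$ and a fixed $c>0$, take weights satisfying
$$
c\,\mathbf 1\{|s_l-s_0|\le c\eta\}\le W_l\le\mathbf 1\{|s_l-s_0|\le\eta\}.
$$
The box, bi-square and truncated Gaussian kernels have this form. Minimize
$$
\sum_lW_l\Big(Y_l-\sum_kX_k(s_l)P_k(s_l)\Big)^2
$$
over polynomials up to a fixed degree. When the minimizer is unique, the GWR estimator is $P_j(s_0)$. Degree zero gives ordinary GWR. It also gives the mean of the geographically powered posterior of Liu and Goudie (2021) under a flat prior and known variance.

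**Theorem 3 (Suboptimality of GWR).** *Let $j\le p$ and*
$$
\rho_j^{\rm GWR}=\frac{(A_0-d/2-\nu_j)_+}{2A_0}.
$$
*Take any fixed degree and any bandwidth sequence, not depending on $Y$, for which the GWR estimator is defined. Its maximum mean squared error over $\mathcal F_\alpha$ is at least $n^{-2\rho_j^{\rm GWR}-o(1)}$. If $\nu_j>A_0-d/2$, this error is bounded away from zero. Moreover, $\rho_j^{\rm GWR}<\rho_j$ whenever $\rho_j>0$.*

*Proof.* See appendix.

The loss occurs even when all the surfaces are equally smooth and the bandwidth is chosen with knowledge of $X$ and $\alpha$.

### 4.2 Bandwidth selection

Algorithm 1 uses $\alpha$. One might hope that cross-validation or a hierarchical prior could select parameter-specific bandwidths without loss. The next theorem says exactly when any method can do so. We write $\alpha\wedge\alpha'$ for the coordinatewise minimum.

**Theorem 4 (Limits of bandwidth selection).** *Let $\mathcal A$ be a finite set of smoothness vectors, and let $\tau(\alpha)\ge0$ for $\alpha\in\mathcal A$. One estimator of $\varphi_j(s_0)$ can attain exponent $\tau(\alpha)$ on $\mathcal F_\alpha$ for all $\alpha\in\mathcal A$ if and only if*
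$$
\min\{\tau(\alpha),\tau(\alpha')\}\le\rho_j(\alpha\wedge\alpha')\quad\text{for all }\alpha,\alpha'\in\mathcal A. \tag{6}
$$

*Proof.* See appendix.

The proof combines our bounds with the between-class comparison of Cai and Low (2005) and a selection rule in the style of Lepski (1990). If $\mathcal A$ is totally ordered, as it is when all surfaces share one unknown smoothness, every optimal exponent can be attained at once. Otherwise a polynomial loss can be unavoidable.

## 5 Illustration

Take $d=2$, two covariates with $\nu=(1/2,5/2)$, and $\alpha=(2,5,5)$. Then $\kappa_1=3/4$. The direct route to $\varphi_2$ gives nothing, since $\nu_2>A_0=2$. Removing the first term beforehand gives $\kappa_2=\frac34\cdot\frac12=\frac38$.

| Coefficient | Exponent if the other surfaces are known | Minimax exponent | Single-bandwidth GWR |
|---|---|---|---|
| $\varphi_1$ | $1/4$ | $1/4$ | at most $1/8$ |
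| $\varphi_2$ | $2/5$ | $3/20$ | not uniformly consistent |

If the first covariate is replaced by a smoother one with $\nu_1=5/2$, none of the three surfaces is identified at $s_0$.

For bandwidth selection, take $d=2$, $p=1$ and $\nu_1=1$. Then
$$
\rho_1(10,2)=\tfrac9{40},\qquad \rho_1(3,3)=\tfrac29,\qquad \rho_1(3,2)=\tfrac16 .
$$
By Theorem 4, no procedure has exponent above $1/6$ on both of the first two classes.

## 6 Conclusions

When covariates are continuous in space, the recoverability of a coefficient map depends on how the roughness of the covariates interleaves with the smoothness of the surfaces. Both sides of the collinearity debate describe a real regime. Beyond the threshold (5), no method can recover the coefficient. Inside it, polynomial rates are available, although a single GWR bandwidth does not reach the best one.

Several limitations remain. First, we determine exponents but not logarithmic factors. At equality in (5) we exclude polynomial rates without deciding consistency. Second, Assumption 3 excludes covariates with a nugget and covariates whose rough parts cancel. Third, Theorems 2 and 3 concern the Gaussian likelihood, and Theorem 3 does not cover multiscale GWR fitted by backfitting. Fourth, we make no claim that the pilot for non-identity links can be computed quickly.

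# Appendices

## A Auxiliary Results

Constants $c,C$ may depend on $X$, $s_0$, $\alpha$, $L$, $D$, the constants in the assumptions and any fixed $\epsilon$. They do not depend on $n$, $\varphi$ or the dispersions. We write $x\lessapprox y$ if, for each $\epsilon>0$, we have $x\le C_\epsilon n^\epsilon y$ for all large $n$. The Euclidean norm is $|\cdot|$, and $\mathbf e_k$ is the $k$th unit vector of $\mathbb R^q$. Put
$$
\|f\|_n^2=\frac1n\sum_lf(s_l)^2,\qquad N_h(f)^2=h^d\sum_Q\|f\|_Q^2,
$$
where the second sum is over the dyadic cubes of side $h$. We use $\|\cdot\|_n$ for vectors in $\mathbb R^n$ in the same way.

Let $h_*=n^{-1/(2A_0)}$. Since $1/(2A_0)<1/d$, Assumption 1 applies at all scales $h\ge ch_*^{1+\epsilon}$ when $\epsilon$ is small. At these scales

$$
\|f\|_n\le CN_h(f),\qquad \|f\|_\Omega\le h^{-d/2}N_h(f). \tag{7}
$$

We use two standard facts.

First, if $d/2<a\le D$ and $f\in H^a$, there is a piecewise polynomial $\bar f$ of degree at most $D$ on the cubes of side $h$ such that

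$$
N_h(f-\bar f)\le Ch^a\|f\|_{H^a}. \tag{8}
$$

Indeed, the Bramble–Hilbert lemma of integer or fractional order (Dupont and Scott, 1980) and the Sobolev embedding give $\|f-\bar f\|_Q\le Ch^{a-d/2}|f|_{H^a(Q)}$. The squares of these seminorms sum to at most $C\|f\|_{H^a}^2$.

Second, a Matérn field of smoothness $\nu$ has paths in $C^{\nu'}(\Omega)$ for all $\nu'<\nu$. Its reproducing kernel Hilbert space is $H^{\nu+d/2}$, with an equivalent norm (see van der Vaart and van Zanten, 2011).

### A.1 Local regressions

Let $V=\{\sum_kX_kP_k:\deg P_k\le D\}$.

**Lemma 2.** *Fix $\epsilon,B>0$. Let $f\in V$ and let $Q$ be a dyadic cube of side $h$.*

*(i) $|f|\le Ch^{-\epsilon}\|f\|_Q$ at all points of $\Omega$ within distance $Bh$ of $Q$.*

*(ii) On some dyadic cube $Q'\subset Q$ of side at least $ch^{1+\epsilon}$, the function $f$ has constant sign and $|f|\ge\|f\|_Q/2$.*

*(iii) If $h\ge h_*$, then $nh^d\|f\|_Q^2\lessapprox\sum_{s_l\in Q}f(s_l)^2$, uniformly in $f$ and $Q$.*

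*Proof.* If $\|f\|_Q=0$, then all $P_k$ vanish by Assumption 3(b). So suppose that $\|f\|_Q=1$, and take a small $\epsilon'>0$. Assumption 3(b) gives $\|P_k\|_Q\le Ch^{-\nu_k-\epsilon'}$ for $k\le p$.

Let $T_k$ be the Taylor polynomial of $X_k$ of degree $\lceil\nu_k\rceil-1$ at the centre of $Q$. Then
$$
f=P+\sum_{k\le p}(X_k-T_k)P_k,
$$
where $P$ is a polynomial of bounded degree.

Rescale space by $1/h$ and put $b=(\nu_1\wedge1)/2$. By Assumption 3(a), $X_k-T_k$ has $C^b$ norm at most $Ch^{\nu_k-\epsilon'}$ on the rescaled neighbourhood. All norms on polynomials of bounded degree are equivalent, so the sum has $C^b$ norm at most $Ch^{-2\epsilon'}$. Hence $\|P\|_Q\le Ch^{-2\epsilon'}$, and $f$ also has rescaled $C^b$ norm at most $Ch^{-2\epsilon'}$.

Taking $2\epsilon'/b\le\epsilon$ proves (i). It also proves (ii), with a cube $Q'$ whose closure contains a maximizer of $|f|$ on $\bar Q$. Counting the sites in $Q'$ proves (iii). ∎

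**Lemma 3.** *Let $0<\kappa\le1$, $A_0\le a\le D$ and $I\subset\{1,\dots,q\}$. Suppose that*
$$
Z=\sum_{k\in I}X_kf_k+z,\qquad \|f_k\|_{H^a}\le1,\qquad \|z\|_n\lessapprox n^{-\kappa/2}.
$$
*Fit $\sum_{k\in I}X_kP_k$ by least squares on each cube of side $h=h(\kappa,a)$. For large $n$, the fitted piecewise polynomials $\tilde f_k$ are unique. With $\Delta=\sum_{k\in I}X_k(\tilde f_k-f_k)$,*
$$
\|\Delta\|_n\lessapprox n^{-\kappa/2},\qquad \|\Delta\|_\Omega\lessapprox n^{-\kappa r(a)},\qquad \|\tilde f_k-f_k\|_n\lessapprox n^{-\kappa(1-\nu_k/a)/2}\quad(k\in I,\ k\le p).
$$

*Proof.* Uniqueness follows from Lemma 2(iii) and Assumption 3(b).

Take $\bar f_k$ from (8), and note that $h^a\le Cn^{-\kappa/2}$. The function $g=\sum_{k\in I}X_k(\tilde f_k-\bar f_k)$ is the empirical projection of $\sum_{k\in I}X_k(f_k-\bar f_k)+z$. Thus $\|g\|_n\lessapprox n^{-\kappa/2}$, and Lemma 2(iii) gives $N_h(g)\lessapprox n^{-\kappa/2}$.

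It follows that $N_h(\Delta)\lessapprox n^{-\kappa/2}$, so (7) gives the first two bounds. Assumption 3(b) gives $N_h(\tilde f_k-\bar f_k)\lessapprox h^{-\nu_k}N_h(g)$. With (7) and (8), this proves the third. ∎

Taking $I=\{q\}$ covers the smoother $\Pi_h$.

### A.2 Stability of Algorithm 1

As in optimal recovery (Donoho, 1994), a bound for deterministic errors controls both the bias and the variance of a linear estimator.

**Lemma 4.** *Let $\rho_j>0$. The output of Algorithm 1 is $\sum_lw_lZ_l$, with weights that do not depend on $Z$. They satisfy*
$$
|w|\lessapprox n^{-\rho_j},\qquad\Big|\sum_lw_l(X\varphi)(s_l)-\varphi_j(s_0)\Big|\lessapprox n^{-\rho_j}\|\varphi\|_\alpha .
$$

*Proof.* Every step is linear in $Z$. It suffices to show that the error is $\lessapprox n^{-\rho_j}$, uniformly over $Z=X\varphi+z$ with $\|\varphi\|_\alpha\le1$ and $|z|\le1$. Setting $\varphi=0$ or $z=0$ then gives the two claims.

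Since $\rho_j>0$, we have $\kappa_i>0$ for all $i\le j\wedge p$. We show by induction that, for $1\le i\le j\wedge p$,

$$
\|\tilde\varphi_i-\varphi_i\|_n\lessapprox n^{-\kappa_i/2},\qquad \|\tilde\varphi_i-\varphi_i\|_\Omega\lessapprox n^{-\kappa_ir(\alpha_i)}. \tag{9}
$$

Suppose that (9) holds for the indices up to $i$, which is vacuous for $i=0$. The response in module $i$ is then $\sum_{k>i}X_k\varphi_k$ plus an error of empirical norm $\lessapprox n^{-\kappa_i/2}$. Lemma 3 with $a=A_i$ gives

$$
\|\tilde\varphi_k^{(i)}-\varphi_k\|_n\lessapprox n^{-\kappa_i(1-\nu_k/A_i)/2}\quad(i<k\le p),\qquad
\Big\|\sum_{k>i}X_k(\tilde\varphi_k^{(i)}-\varphi_k)\Big\|_\Omega\lessapprox n^{-\kappa_ir(A_i)}. \tag{10}
$$

By (2) and (10) for modules $0,\dots,i$, the preliminary estimate selected for $\varphi_{i+1}$ has empirical error $\lessapprox n^{-\kappa_{i+1}/2}$. Lemma 3 with $I=\{q\}$ now gives (9) for $i+1$.

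If $j\le p$ and $A_j\le\alpha_j$, then $\rho_j\le\kappa_jr(\alpha_j)$ by (3), and (9) finishes the proof.

Otherwise put $\kappa=\rho_j/r(\alpha_j)\in(0,1]$. Let $Q\ni s_0$ be the cube of side $h=h(\kappa,\alpha_j)$. For large $n$ we have $|X_j|\ge c$ on $Q$. The difference $X_j(U-\varphi_j)$ consists of $z$ and the following terms.

- Terms with $k<j$ and $\alpha_k\le\alpha_j$. Here (3) gives $\kappa_k\ge\kappa$, so their empirical norm is $\lessapprox n^{-\kappa/2}$ by (9).
- Terms with $k<j$ and $\alpha_k>\alpha_j$. Their supremum norm is $\lessapprox n^{-\kappa_kr(\alpha_k)}\le n^{-\rho_j}$.
- The sum over $k>j$, if $j\le p$. Since $A_j>\alpha_j$, its supremum norm is $\lessapprox n^{-\kappa_jr(A_j)}\le n^{-\rho_j}$ by (10) and (3).

Because $h^{d/2}n^{-\rho_j}\le Cn^{-\kappa/2}$, we obtain $\|(U-\varphi_j)\mathbf 1_Q\|_n\lessapprox n^{-\kappa/2}$. Lemma 3 with $I=\{q\}$ shows that the final error is $\lessapprox n^{-\kappa r(\alpha_j)}=n^{-\rho_j}$. ∎

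### A.3 A nearly invisible perturbation

**Lemma 5.** *For every $j$ and every $\tau>\rho_j$ there are functions $\delta=\delta^{(n)}:\Omega\to\mathbb R^q$ with*
$$
\delta_j(s_0)=1,\qquad E(\delta):=\|\delta\|_\alpha+\sqrt n\,\|X\delta\|_n=o(n^\tau).
$$

*Proof.* If $\rho_j=r(\alpha_j)$, let $\delta_j$ be a smooth bump of height one and radius $h=n^{-1/(2\alpha_j)}$ at $s_0$, and let the other coordinates vanish. Then $E(\delta)\le Ch^{d/2}(h^{-\alpha_j}+\sqrt n)\le Cn^{\rho_j}$.

Otherwise there is $j'\ne j$ with $\rho_j=\kappa r(a)$, where $\kappa=\kappa_{j\wedge j'}$ and $a=\alpha_j\vee\alpha_{j'}$. Fix a small $\epsilon>0$ and put $\nu_k'=(1-\epsilon)\nu_k$. Let $\kappa_k'\ge\kappa_k$ be given by (2) with $\nu'$ in place of $\nu$. Set
$$
h=h_0n^{-\kappa/(2a)},\qquad\mathcal T=\{h,h/2,h/4,\dots\},\qquad\zeta=\sum_{u\in\mathcal T}u^{\nu_1'}\le Ch_0^{\nu_1'} .
$$
The constant $h_0\le1$ will be chosen small. The constants $K$ and $C_1$ below do not depend on it.

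*Step 1: smoothing the covariates.* Take a smooth, compactly supported kernel with integral one and with vanishing moments of orders $1,\dots,\lceil\nu_p\rceil$. Let $X_{k,t}$ be the convolution of $X_k$ with this kernel at scale $t$. On a fixed neighbourhood of $s_0$, we have $X_{k,t}\to X_k$ uniformly as $t\to0$. For small $t$ and multi-indices $|\gamma|\le D$, we also have there
$$
|X_{k,t}|\ge c,\qquad|\partial^\gamma X_{k,t}|\le Ct^{-|\gamma|},\qquad|\partial^\gamma(X_{k,t/2}-X_{k,t})|\le Ct^{\nu_k'-|\gamma|}\qquad(k\le p).
$$
The first bound uses Assumption 3(c). The last holds because the difference of the two kernels, and each of its derivatives, annihilates the Taylor polynomials of $X_k$. For the intercept, $X_{q,t}=1$.

For $t\in\mathcal T$, call a smooth function $f$ a *$t$-atom* if it is supported in the ball of radius $h$ about $s_0$ and $|\partial^\gamma f|\le t^{-|\gamma|}$ for $|\gamma|\le D$. Interpolation between $L^2$ and $H^D$ gives $\|f\|_{H^{\alpha_k}}\le Ch^{d/2}t^{-\alpha_k}$.

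By the Leibniz rule, there is $K$ with the following properties for every $t$-atom $f$ and every $k\le p$. The function $f/X_{k,t}$ is $K$ times a $t$-atom. For $u\in\mathcal T$ with $u\le t$,
$$
\frac{f\,(X_{k,u/2}-X_{k,u})}{X_{k,t}}=Ku^{\nu_k'}f_u,
$$
where $f_u$ is a $u$-atom. Telescoping gives

$$
X_k\frac f{X_{k,t}}=f+K\sum_{u\le t}u^{\nu_k'}f_u. \tag{11}
$$

*Step 2: the cost of imitating an atom.* Call $\delta$ admissible if $\|\delta\|_\alpha<\infty$ and $\max_k|\delta_k(s_0)|\le2K$. Define
$$
J(\delta,f)=h^{-d/2}\big(\|\delta\|_\alpha+\sqrt n\,\|X\delta-f\|_n\big),\qquad G(t)=\sup_{f\ t\text{-atom}}\ \inf_{\delta\text{ admissible}}J(\delta,f).
$$
Put
$$
m_0=\sqrt n,\qquad m_k=\sum_{u\in\mathcal T}u^{\nu_k'}G(u)\quad(1\le k\le p),\qquad m_q=0.
$$
The choice $\delta=0$ and Assumption 1 give $G(t)\le C\sqrt n$. Hence all $m_k$ are finite. Also $m_1\ge\dots\ge m_q$.

Let $f$ be a $t$-atom and let $k\le p$. For each $f_u$ in (11), choose an admissible $\delta^u$ with $J(\delta^u,f_u)\le G(u)+1$. Set

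$$
S_kf=\frac f{X_{k,t}}\,\mathbf e_k-K\sum_{u\le t}u^{\nu_k'}\delta^u,\qquad S_qf=f\,\mathbf e_q. \tag{12}
$$

The series converges in $\|\cdot\|_\alpha$. At $s_0$, it contributes at most $2K^2\zeta$ to each coordinate. We may assume $K\ge1$, so every $S_kf$ is admissible once $2K\zeta\le1$.

By (11), $XS_kf-f=K\sum_{u\le t}u^{\nu_k'}(f_u-X\delta^u)$ for $k\le p$. Therefore, for a suitable $C_1$,

$$
J(S_kf,f)\le C_1(t^{-\alpha_k}+m_k)\qquad(1\le k\le q). \tag{13}
$$

Choosing $k>i$ with $\alpha_k=A_i$, and enlarging $C_1$ if necessary, we obtain the closed system

$$
G(t)\le C_1m_0,\qquad G(t)\le C_1(t^{-A_i}+m_{i+1})\quad(0\le i\le p). \tag{14}
$$

*Step 3: solving the system.* Fix $1\le k\le p$ and $u\in\mathcal T$. Suppose that $G(u)>2C_1m_k$. Since $G(u)\le2C_1m_0$, there is $i<k$ with
$$
2C_1m_{i+1}<G(u)\le2C_1m_i .
$$
Then (14) gives $G(u)\le C_1u^{-A_i}+G(u)/2$, so $G(u)\le2C_1\min(u^{-A_i},m_i)$. In all cases, therefore,
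$$
G(u)\le2C_1m_k+2C_1\sum_{i<k}\min(u^{-A_i},m_i).
$$
Multiply by $u^{\nu_k'}$ and sum over $u$. If $4C_1\zeta\le1$, the first term on the right contributes at most $m_k/2$. Thus

$$
m_k\le4C_1\sum_{i<k}\ \sum_{u\in\mathcal T}u^{\nu_k'}\min(u^{-A_i},m_i). \tag{15}
$$

For $M\ge1$ and $u\le1$, we have $u^\nu\min(u^{-A},M)\le M^{(1-\nu/A)_+}$. The terms with $u\le M^{-1/\nu}$ have a bounded sum, and there are $O(1+\log M)$ other terms. Induction in (15) now gives
$$
m_k\le C(\log n)^k\,n^{\kappa_k'/2}\qquad(1\le k\le p).
$$

*Step 4: two imitations of the same atom.* Rescaling a fixed bump gives an $h$-atom $\psi$ with $\psi(s_0)=c_0>0$, where $c_0$ depends only on $d$ and $D$. Let $\delta=S_j\psi-S_{j'}\psi$. By (12),
$$
|\delta_j(s_0)|\ge\frac{c_0}{|X_{j,h}(s_0)|}-4K^2\zeta\ge c
$$
when $h_0$ is small enough. Since $X\delta=(XS_j\psi-\psi)-(XS_{j'}\psi-\psi)$, (13) gives
$$
E(\delta)\le Ch^{d/2}(h^{-a}+m_{j\wedge j'})\le C(\log n)^p\,n^{\kappa'_{j\wedge j'}/2-\kappa d/(4a)}.
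$$
As $\epsilon\to0$, the exponent tends to $\kappa r(a)=\rho_j$. Choose $\epsilon$ so that it is below $\tau$, and divide $\delta$ by $\delta_j(s_0)$. ∎

## B Proofs of the Main Text

### B.1 Proof of Lemma 1

Part (a) follows from the path regularity of Matérn fields. Part (c) holds because $X_k(s_0)$ has a density for $k\le p$.

For (b), fix $D$ and a small $\epsilon>0$. Let $[f]_Q$ be the distance in $\|\cdot\|_Q$ from $f$ to the polynomials of degree at most $D+\lceil\nu_p\rceil$. Let $\mathcal S_Q$ be the set of tuples $P=(P_1,\dots,P_p)$ of polynomials of degree at most $D$ with $\max_kh^{\nu_k}\|P_k\|_Q=1$. This is the unit sphere of a normed space of some fixed dimension $N_0$. Write $XP=\sum_{k\le p}X_kP_k$.

We claim that, for every integer $N\ge1$,

$$
\Pr([XP]_Q\le t)\le C_Nt^N\qquad\text{uniformly in }Q,\ P\in\mathcal S_Q,\ t>0. \tag{16}
$$

Choose $k$ with $h^{\nu_k}\|P_k\|_Q=1$. Take nonzero smooth functions $\psi_1,\dots,\psi_N$ with disjoint compact supports in $(0,1)^d$. Let $g_m$ be $\psi_m$ rescaled to $Q$ and multiplied by $h^{\nu_k}$. Then $\|g_m\|_{H^{\nu_k+d/2}}\le C_N$.

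By the Cauchy–Schwarz inequality in the reproducing kernel Hilbert space, the covariance of $M_k$ dominates $c_N^2\sum_mg_m\otimes g_m$ for some $c_N>0$. Hence $M_k$ has the law of $M'+c_N\sum_m\xi_mg_m$, where $\xi$ is a standard normal vector independent of $M'$ and of all the other fields.

For $\xi\ne0$, the function $P_k\sum_m\xi_mg_m$ is nonzero and compactly supported inside $Q$, so it is not a polynomial. Rescaling to the unit cube and using compactness gives $[P_k\sum_m\xi_mg_m]_Q\ge c|\xi|$, uniformly in $P$ and $Q$. Conditionally on everything except $\xi$, the event in (16) therefore confines $\xi$ to a set of diameter at most $Ct$. This proves (16).

Take an $h^{3\epsilon}$-net of each $\mathcal S_Q$ with at most $(3h^{-3\epsilon})^{N_0}$ points. Apply (16) with $t=2h^\epsilon$ and $N>3N_0+d/\epsilon$. A union bound over cubes and net points is summable over dyadic $h$. By the Borel–Cantelli lemma, almost surely $[XP]_Q>2h^\epsilon$ at all net points of all sufficiently small cubes.

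Subtracting Taylor polynomials shows that $P\mapsto[XP]_Q$ is Lipschitz with constant $K'h^{-\epsilon}$, where $K'$ is almost surely finite and does not depend on $Q$. Hence, for small $h$ and all $P\in\mathcal S_Q$,
$$
\|XP+P_q\|_Q\ge[XP]_Q\ge2h^\epsilon-K'h^{2\epsilon}\ge h^\epsilon .
$$
Each of the finitely many larger cubes contains a small one. Equivalence of norms on polynomials extends the bound to them with a smaller constant. Taking all $D$ and a sequence $\epsilon\to0$ completes the proof. ∎

### B.2 Proof of Theorem 1

*Part (b).* Set all dispersions to $\theta^*$, and take $\delta$ from Lemma 5. Compare $\varphi=0$ with $\varphi'=3n^{-\tau}\delta$. We have $\|\varphi'\|_\alpha\to0$, so $\varphi'\in\mathcal F_\alpha$ and $\|X\varphi'\|_\Omega\le1$ for large $n$.

By Assumption 2, the Kullback–Leibler divergence between the two laws of the data is at most $Cn^{-2\tau}E(\delta)^2\to0$. Their total variation distance therefore tends to zero. The targets differ by $3n^{-\tau}$, so the two error probabilities of any estimator sum to at least $1-o(1)$.

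*Part (a).* If $\rho_j=0$, the estimator $0$ suffices. For the identity link, Lemma 4 and Chebyshev's inequality give the result. For a general link, we use a multiresolution pilot of the kind introduced by Nemirovski (2000).

Order the sites so that those in any dyadic cube are consecutive, and assign them alternately to sets $I_1$ and $I_2$. Both halves satisfy Assumption 1.

For each dyadic cube $Q$ of side at least $h(1,A_0)$, let $\Gamma_Q$ be the orthogonal projection of $\mathbb R^{I_1}$ onto the vectors of values of $f\mathbf 1_Q$, for $f\in V$. Choose $\check\varphi$ from a countable dense subset of $\mathcal F_\alpha$ so that
$$
\Lambda(\check\varphi):=\max_Q\big|\Gamma_Q\{Y-\mu(X\check\varphi)\}\big|
$$
is within one of its infimum over $\mathcal F_\alpha$. The pilot is $\check\lambda=X\check\varphi$. Write $\Delta=X(\check\varphi-\varphi)$.

There are $O(n)$ projections, each of bounded rank. By Assumption 2 and the Marcinkiewicz–Zygmund inequality, each $|\Gamma_Q\{Y-\mu(X\varphi)\}|$ has bounded moments of every order. Thus, for any $\epsilon>0$, we have $\Lambda(\varphi)\le n^\epsilon$ with probability tending to one, uniformly in $\varphi$ and the dispersions. We work on this event.

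The mean value theorem gives $\mu(\check\lambda_l)-\mu(\lambda_l)=\omega_l\Delta(s_l)$ with $c\le\omega_l\le C$. Hence $|\Gamma_Q(\omega\Delta)|\le3n^\epsilon$ for every $Q$.

By (8), on each cube $Q$ we can write $\Delta=f+R$ with $f\in V$ and $b_Q:=\|R\|_Q$, in such a way that

$$
\sum_{Q\text{ of side }h}b_Q^2\le Ch^{2A_0-d}. \tag{17}
$$

Taking norms and inner products over the sites of $I_1$ in $Q$, we get
$$
c|f|^2\le\langle f,\omega\Delta\rangle-\langle f,\omega R\rangle\le|f|\big\{3n^\epsilon+C(nh^d)^{1/2}b_Q\big\}.
$$
Lemma 2(iii) now gives, for all these cubes simultaneously,

$$
\|\Delta\|_Q\le Cn^{2\epsilon}\big\{b_Q+(nh^d)^{-1/2}\big\}. \tag{18}
$$

Starting from $\Omega$, subdivide a cube whenever $b_Q>(nh^d)^{-1/2}$ and its side exceeds $h(1,A_0)$. By (17), at most $Cnh^{2A_0}$ cubes of side $h$ are subdivided. The final partition thus has at most $Cnh^{2A_0}$ cubes of side $h$. Each satisfies $b_Q\le C(nh^d)^{-1/2}$, which at the finest level follows from (17). Therefore (18) gives

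$$
\sum_{l=1}^n\Delta(s_l)^4\le Cn^{8\epsilon}\sum_hnh^{2A_0}\cdot nh^d\cdot(nh^d)^{-2}=Cn^{8\epsilon}\sum_hh^{2A_0-d}\le Cn^{8\epsilon}, \tag{19}
$$

where the sums are over dyadic $h$ and we used $A_0>d/2$.

For $l\in I_2$, Taylor's theorem applied to (4) gives
$$
Z_l=\lambda_l+\xi_l+O\{\Delta(s_l)^2\},\qquad\xi_l=\frac{Y_l-\mu(\lambda_l)}{\mu'(\check\lambda_l)}.
$$
Given the first half of the data, the $\xi_l$ are independent and centred, with bounded variances. Apply Lemma 4 on $I_2$. The bias from $\lambda$ is $\lessapprox n^{-\rho_j}$, and the noise term has conditional variance at most $C|w|^2$. By (19) and the Cauchy–Schwarz inequality, the remainder contributes at most $C|w|n^{4\epsilon}$. Since $|w|\lessapprox n^{-\rho_j}$ and $\epsilon$ is arbitrary, exponent $\rho_j$ is attained. ∎

### B.3 Proof of Corollary 1

By (3), $\rho_j>0$ if and only if $\kappa_{j\wedge p}>0$. By (2) and the monotonicity of the $\kappa_i$ and the $A_i$, we have $\kappa_i>0$ if and only if $\kappa_{i-1}>0$ and $\nu_i<A_{i-1}$. This proves the first claim.

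Suppose that $\nu_i>A_{i-1}$ for some $i\le j\wedge p$. Choose distinct $k,k'\ge i$ such that $\alpha_k=A_{i-1}$ and $j\in\{k,k'\}$. Let $\psi$ be a smooth bump with $\psi(s_0)=1$, supported where $X_k$ does not vanish. Put
$$
\delta=\psi\,\mathbf e_{k'}-\psi\,\frac{X_{k'}}{X_k}\,\mathbf e_k .
$$
Both covariates lie in $C^b$ for some $b>\alpha_k$, so $\|\delta\|_\alpha<\infty$. Also $X\delta\equiv0$ and $\delta_j(s_0)\ne0$. A small multiple of $\delta$ lies in $\mathcal F_\alpha$ and cannot be distinguished from zero. ∎

### B.4 Proof of Theorem 2

For $w\in\mathbb R^n$, let $B_w(\varphi)=\sum_lw_l(X\varphi)(s_l)-\varphi_j(s_0)$. Let $\|\cdot\|_{\mathbb H}$ be the reproducing kernel norm of the prior, which is equivalent to $\|\cdot\|_\alpha$. The prior variance of $B_w(\varphi)$ is its squared dual norm. The Bayes risk of the estimator $\sum_lw_lY_l$ is therefore
$$
\mathcal R(w)=\sigma^2|w|^2+\sup_{\|\varphi\|_{\mathbb H}\le1}B_w(\varphi)^2 .
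$$
By joint normality, the posterior is normal, its mean is linear in $Y$, and $v_n=\min_w\mathcal R(w)$.

Lemma 4 gives $v_n\lessapprox n^{-2\rho_j}$ when $\rho_j>0$. The choice $w=0$ gives the same bound when $\rho_j=0$.

Conversely, for $\delta$ from Lemma 5 and any $w$,
$$
1=\sum_lw_l(X\delta)(s_l)-B_w(\delta)\le C\,\mathcal R(w)^{1/2}E(\delta).
$$
Hence $v_n\ge n^{-2\tau}$ for every $\tau>\rho_j$ and all large $n$.

Finally, let $w$ be the minimizer. At a fixed $\varphi\in\mathcal F_\alpha$, the posterior mean has mean squared error $\sigma^2|w|^2+B_w(\varphi)^2\le Cv_n$. ∎

### B.5 Proof of Theorem 3

Take $D$ at least as large as the degree of the fit. By the normal equations, the estimator is $\sum_lw_lY_l$, where $w_l=W_lf(s_l)$ for some $f\in V$ and $\sum_lw_lX_j(s_l)=1$. Let $R^2$ be its maximum mean squared error. Put $b=A_0-d/2-\nu_j$ and fix a small $\epsilon>0$.

Let $T$ be the Taylor polynomial of $X_j$ at $s_0$ of degree $\lceil\nu_j\rceil-1$. The bias at $\varphi=cT\mathbf e_q$ shows that $|\sum_lw_lT(s_l)|\le CR$. If $CR\ge1/2$, both lower bounds hold. Otherwise

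$$
\frac12\le\sum_l|w_l|\,|X_j(s_l)-T(s_l)|\le C(\eta\wedge1)^{\nu_j-\epsilon}\sum_l|w_l|. \tag{20}
$$

*Case $\eta\le h_*$.* At most $Cnh_*^d$ weights are nonzero. By (20) and the Cauchy–Schwarz inequality,
$$
R\ge\sigma|w|\ge ch_*^{-\nu_j+\epsilon}(nh_*^d)^{-1/2}=ch_*^{b+\epsilon}.
$$

*Case $\eta>h_*$.* Choose a dyadic cube $Q\ni s_0$ of side $h\asymp\eta\wedge1$ on which $W_l\ge c$ and all $|X_k|\ge c$. Lemma 2(i) gives $\sum_l|w_l|\le Cnh^{d-\epsilon}\|f\|_Q$. With (20), this yields
$$
nh^d\|f\|_Q\ge ch^{-\nu_j+2\epsilon}.
$$
Let $Q'$, of side $h'\ge ch^{1+\epsilon}$, be the cube from Lemma 2(ii). On $Q'$, the weights $w_l$ have one sign and $|w_l|\ge c\|f\|_Q$.

Take a child of $Q'$ that does not contain $s_0$. Rescale a fixed non-negative bump to obtain $\psi$, supported inside this child and equal to one on a dyadic cube of comparable side. Choose $k$ with $\alpha_k=A_0$. Then $\varphi=c(h')^{A_0-d/2}\psi\,\mathbf e_k$ lies in $\mathcal F_\alpha$ and has $\varphi_j(s_0)=0$. All terms of its bias have the same sign, so
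$$
R\ge c(h')^{A_0-d/2}\,n(h')^d\,\|f\|_Q\ge ch^{b+(A_0+d/2+2)\epsilon}.
$$

In both cases, $R\ge ch^{b+(A_0+d/2+2)\epsilon}$ for some $h\in[ch_*,1]$. If $b\ge0$, this gives $R\ge n^{-b/(2A_0)-o(1)}$, since $\epsilon$ is arbitrary. If $b<0$, a small $\epsilon$ gives $R\ge c$.

Finally, (2), (3) and $r(A_0)<1/2$ give
$$
\rho_j\ge\kappa_jr(\alpha_j)\ge\Big(1-\frac{\nu_j}{A_0}\Big)r(A_0)>r(A_0)-\frac{\nu_j}{2A_0}=\frac b{2A_0}.
$$
Thus $\rho_j>\rho_j^{\rm GWR}$ whenever $\rho_j>0$. ∎

### B.6 Proof of Theorem 4

*Necessity.* Suppose that $\rho_j(\alpha\wedge\alpha')<\tau<\min\{\tau(\alpha),\tau(\alpha')\}$. Take $\delta$ from Lemma 5 for the smoothness vector $\alpha\wedge\alpha'$. Define
$$
\varphi_k=3n^{-\tau}\delta_k\,\mathbf 1\{\alpha_k\le\alpha_k'\},\qquad\varphi_k'=-3n^{-\tau}\delta_k\,\mathbf 1\{\alpha_k>\alpha_k'\}.
$$
Then $\|\varphi\|_\alpha\to0$, $\|\varphi'\|_{\alpha'}\to0$ and $\varphi-\varphi'=3n^{-\tau}\delta$. As in the proof of Theorem 1(b), the total variation distance between the two laws tends to zero, while the targets differ by $3n^{-\tau}$. No estimator can be within $n^{-\tau}$ of the target with probability tending to one under both laws.

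*Sufficiency.* List $\mathcal A$ as $\alpha^1,\dots,\alpha^N$ so that $\tau_a=\tau(\alpha^a)$ is non-increasing in $a$. For $a\le b$, let $T_{ab}$ be the estimator of Theorem 1(a) for $\alpha^a\wedge\alpha^b$. By (6), it attains exponent $\tau_b$ on
$$
\mathcal F_{\alpha^a}\cup\mathcal F_{\alpha^b}\subset\mathcal F_{\alpha^a\wedge\alpha^b}.
$$
Choose $\epsilon_n\to0$ slowly enough, and put $t_b=n^{\epsilon_n-\tau_b}$. Then, for every pair $a\le b$, we have $|T_{ab}-\varphi_j(s_0)|\le t_b$ with probability tending to one, uniformly on this union.

Let $\hat a$ be the first index $a$ such that $|T_{aa}-T_{ab}|\le2t_b$ for all $b>a$, and return $T_{\hat a\hat a}$.

Suppose that $\varphi\in\mathcal F_{\alpha^b}$. With probability tending to one, the error bounds hold for all pairs that involve $b$. On this event $b$ passes the test, so $\hat a\le b$. Therefore
$$
|T_{\hat a\hat a}-\varphi_j(s_0)|\le|T_{\hat a\hat a}-T_{\hat ab}|+|T_{\hat ab}-\varphi_j(s_0)|\le3t_b .
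$$
The estimator thus attains exponent $\tau_b$ on $\mathcal F_{\alpha^b}$ for every $b$. ∎
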